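\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{rough}}
\newtheorem*{theoremB}{Theorem \ref{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[K3-surfaces with involution: a short classification]{A short classification of K3-surfaces with an involution\\ centralizing one of Mukai's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
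We give a short proof of the classification of K3-surfaces on which one of Mukai's eleven groups acts symplectically and commutes with an antisymplectic involution with fixed points. Frantzen's original list lacks two cases, as Brandhorst and Hashimoto observed, and we prove the corrected statement. A count of invariant classes shows at once that the quotient is a Del Pezzo surface. The action on the branch curve then does most of the remaining work.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex K3-surface with holomorphic 2-form $\omega\neq0$. In this note a \emph{triple} $(X,\sigma,G)$ consists of $X$, a holomorphic involution $\sigma$ with $\sigma^*\omega=-\omega$ and $\Fix_X(\sigma)\neq\emptyset$, and a finite group $G<\Aut(X)$ which commutes with $\sigma$ and is \emph{symplectic}, i.e., preserves $\omega$. Two triples are \emph{equivalent} if some isomorphism of the surfaces carries the involution to the involution and the group onto the group.

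\subsection*{Main results}
Frantzen \cite{Fr} stated two theorems on triples. We reprove the first as it stands.

\begin{theoremA}
For every triple with $|G|>96$ the quotient $X/\sigma$ is a $G$-minimal Del Pezzo surface, and the fixed points of $\sigma$ form a smooth connected curve of genus at least three.
\end{theoremA}

The second and principal one concerns Mukai's eleven maximal symplectic groups \cite{Mu}. They are the numbered entries of Table \ref{groups}. There $n_k$ is the number of elements of order $k$, and $q=q(G)$ is the order of $G$ divided by its exponent. The groups $C_n$ and $D_n$ are cyclic and dihedral of order $n$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|l|r|rrrrrrr|r}
 & $G$ & $|G|$ & $n_2$&$n_3$&$n_4$&$n_5$&$n_6$&$n_7$&$n_8$& $q$\\ \hline
1 & $L_2(7)$ &168&21&56&42&&&48&&2\\
2 & $A_6$ &360&45&80&90&144&&&&6\\
3 & $S_5$ &120&25&20&30&24&20&&&2\\
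4 & $M_{20}=C_2^4\rtimes A_5$ &960&75&320&180&384&&&&16\\
5 & $F_{384}=C_4^2\rtimes S_4$ &384&51&128&156&&&&48&16\\
6 & $A_{4,4}=(S_4\times S_4)\cap A_8$ &288&51&80&108&&48&&&24\\
7 & $T_{192}=(Q_8*Q_8)\rtimes S_3$ &192&43&32&84&&32&&&16\\
8 & $H_{192}=C_2^4\rtimes D_{12}$ &192&43&32&84&&32&&&16\\
9 & $N_{72}=C_3^2\rtimes D_8$ &72&21&8&18&&24&&&6\\
10& $M_9=C_3^2\rtimes Q_8$ &72&9&8&54&&&&&6\\
11& $T_{48}=Q_8\rtimes S_3\cong\GL_2(\mathbb F_3)$ &48&13&8&6&&8&&12&2\\ \hline
 & $F_{128}=C_4^2\rtimes D_8$ &128&35&&76&&&&16&16\\
 & $A_4\times A_4$ &144&15&80&&&48&&&24\\
 & $C_2^4\rtimes D_{10}$ &160&35&&60&64&&&&8\\
 & $C_4^2\rtimes A_4$ &192&27&128&36&&&&&16
\end{tabular}
\vspace{2mm}
\caption{Mukai's groups and the other symplectic groups of order greater than 96}\label{groups}
\end{table}

\begin{theoremB}
Up to equivalence there are exactly eleven triples in which $G$ is one of Mukai's groups, namely those of Table \ref{surfaces}. In particular, the groups numbered 4--7 occur in no triple.
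\end{theoremB}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|l}
 & $G$ & $d$ & $X$\\ \hline
1a & $L_2(7)$ &2& $\{x_1^3x_2+x_2^3x_3+x_3^3x_1+x_4^4=0\}\subset\PP_3$\\
1b & $L_2(7)$ &9& $w^2=x_1^5x_2+x_2^5x_3+x_3^5x_1-5x_1^2x_2^2x_3^2$ over $\PP_2$\\ \hline
2 & $A_6$ &9& $w^2=10x_1^3x_2^3+9(x_1^5+x_2^5)x_3-45x_1^2x_2^2x_3^2-135x_1x_2x_3^4+27x_3^6$ over $\PP_2$\\ \hline
3a & $S_5$ &3& $\{\sum_{i=1}^5x_i=\sum_{i=1}^6x_i^2=\sum_{i=1}^5x_i^3=0\}\subset\PP_5$\\
3b & $S_5$ &5& minimal resolution of $w^2=2m_{411}-2m_{420}+2m_{330}+m_{321}-6m_{222}$ over $\PP_2$\\
3c & $S_5$ &8& $w^2=\sum_{i=1}^5x_i^4$ over $\{\sum_{i=1}^5x_i=\sum_{i=1}^5x_i^2=0\}\subset\PP_4$\\ \hline
8 & $H_{192}$ &8& $w^2=\sum_{i=1}^4x_i^4$ over $\{\sum_{i=1}^4x_i^2=0\}\subset\PP_3$\\ \hline
9 & $N_{72}$ &3& $\{x_1^3+x_2^3+x_3^3+x_4^3=x_1x_2+x_3x_4+x_5^2=0\}\subset\PP_4$\\ \hline
10 & $M_9$ &9& $w^2=x_1^6+x_2^6+x_3^6-10(x_1^3x_2^3+x_2^3x_3^3+x_3^3x_1^3)$ over $\PP_2$\\ \hline
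11a & $T_{48}$ &9& $w^2=x_1x_2(x_1^4-x_2^4)+x_3^6$ over $\PP_2$\\
11b & $T_{48}$ &1& $w^2=x_3$ over $\{x_1x_2(x_1^4-x_2^4)+x_3^3+x_4^2=0\}\subset\PP(1,1,2,3)$
\end{tabular}
\vspace{2mm}
\caption{The eleven triples}\label{surfaces}
\end{table}

In Table \ref{surfaces}, ``$w^2=f$ over $Y$'' is the double cover of $Y$ branched along $\{f=0\}$, and $m_{abc}$ is the sum of the distinct monomials obtained from $x_1^ax_2^bx_3^c$ by permuting the variables. The involution changes the sign of $w$, or of the last coordinate in rows 1a, 3a and 9. The number $d$ is the degree of $X/\sigma$. The group actions are described in Section \ref{mukai}.

\emph{The classification is false in the form stated in \cite{Fr}.} That statement omits rows 3c and 8 and asserts that $H_{192}$ does not occur. Example \ref{quadrics} verifies both counterexamples, and Remark \ref{gap} locates the gap. For the other nine groups Theorem \ref{main} is exactly Frantzen's assertion. We have also corrected misprints in rows 2 and 3a of the arXiv version of \cite{Fr}.

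\begin{remark}
The omission was discovered by Brandhorst and Hashimoto \cite{BH}, who number the missing cases 70d and 76a. They solve the larger problem of finding all finite automorphism groups whose symplectic part is one of Mukai's groups. Their proof rests on the classification of symplectic actions on the K3 lattice, the Torelli theorem and computer calculations.

That a Mukai group fixes at most one polarization, up to multiples, is well known; see \cite{Ko,BS,BH}. The divisibility in Lemma \ref{divisibility} is classical for the canonical bundle; see \cite{Ku}. From \cite{Fr} we keep the plan of studying $X/\sigma$ together with its branch curve, and several individual arguments, all proved again below: Lemma \ref{conic}, the intersection argument for Klein's quartic, and the use of the central involution of $T_{48}$.
\end{remark}

\subsection*{Strategy}
The proof in \cite{Fr} runs an equivariant minimal model program and excludes rational and elliptic branch curves by a long study of configurations. We replace this by Lemma \ref{rankone}, which shows directly that $X/\sigma$ is Del Pezzo. Three further observations replace most of the separate calculations for the individual groups. The condition $q(G)\mid 2d$ treats groups 4--8 together. A single criterion decides when an action lifts symplectically (Lemma \ref{section}). Uniqueness of the branch curve follows from the absence of invariant quadratic differentials (Lemma \ref{curve}). We use no lattice theory, no computer, and no tables of automorphism groups of Del Pezzo surfaces of degree $\leq3$. The general results that we quote are the following.

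\subsection*{Symplectic automorphisms}
A nontrivial symplectic automorphism of finite order has order $2,3,4,5,6,7$ or $8$, and then has exactly $8,6,4,4,2,3$ or $2$ fixed points, respectively \cite{Ni,Mu}. Averaging the Lefschetz formula over $G$ gives Mukai's formula
\begin{equation}\label{lefschetz}
\dim H^2(X,\CC)^G=\frac{24+8n_2+6n_3+4n_4+4n_5+2n_6+3n_7+2n_8}{|G|}-2 .
\end{equation}
Its value is $3$ in every row of Table \ref{groups} except the last. By the classification of finite symplectic groups \cite{Mu}, \cite[Table 2]{Xi}, every such group of order greater than 96 appears in Table \ref{groups}.

\subsection*{Del Pezzo surfaces}
Let $Y$ be a Del Pezzo surface of degree $d=K_Y^2\leq9$. The following facts can be found in \cite[Chapter 8]{Do}.
\begin{enumerate}
\item[(D1)] If $d\geq7$, then $Y$ is $\PP_2$ or $\PP_1\times\PP_1$, or contains an $\Aut(Y)$-invariant $(-1)$-curve. So if $\Pic(Y)^G$ has rank one, then either $Y=\PP_2$, or $Y=\PP_1\times\PP_1$ and $G$ exchanges the rulings.
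\item[(D2)] The group $\Aut(Y)$ is $(\CC^*)^2\rtimes D_{12}$ for $d=6$, is $S_5$ for $d=5$, and is solvable for $d=4$.
\item[(D3)] For $d=3,2,1$ the anticanonical ring presents $Y$, respectively, as a cubic in $\PP_3$, as a double plane branched along a smooth quartic, and as $\{x_4^2+x_3^3+a_4x_3+a_6=0\}\subset\PP(1,1,2,3)$, where $a_j$ is a form of degree $j$ in $x_1,x_2$.
\end{enumerate}
For the plane we use the classical list of finite collineation groups \cite{Bl}.
\begin{enumerate}
\item[(D4)] A finite subgroup of $\PGL_3(\CC)$ either is conjugate to a subgroup of $\GL_2(\CC)$ acting on the first two coordinates, or has an abelian normal subgroup with quotient contained in $S_3$, or is conjugate to one of six groups. These are the icosahedral group $A_5$, Klein's group $L_2(7)$, Valentiner's group $A_6$, the Hessian group of order 216, its commutator subgroup $M_9$, and a subgroup of order 36.
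\end{enumerate}

\section{The quotient by the involution}
We fix a triple $(X,\sigma,G)$ and let $\pi:X\to Y=X/\sigma$ be the quotient map. Near a fixed point $\sigma$ has the form $(u,v)\mapsto(-u,v)$. So $Y$ is smooth, and the branch locus $B\subset Y$ is a smooth nonempty curve, possibly disconnected, with $B\sim-2K_Y$. Since $b_1(Y)=p_g(Y)=0$, the surface $Y$ is projective, and it is rational by Castelnuovo's criterion. The group $G$ acts faithfully on $Y$.

\subsection{The equation of the branch curve}
Automorphisms of $Y$ act on all powers of the canonical bundle through their differentials. The term \emph{invariant section} always refers to this action.

\begin{lemma}\label{section}
There is a $G$-invariant section $f$ of $K_Y^{-2}$ with divisor $B$ such that $X$ is $G$-equivariantly isomorphic to
\[
X_f=\{w\in K_Y^{-1}: w^2=f\},\qquad\text{with }\sigma(w)=-w.
\]
Conversely, let $G$ be a finite group of automorphisms of a smooth projective rational surface $Y$, and let $f$ be an invariant section of $K_Y^{-2}$ with smooth nonempty divisor. Then $(X_f,\sigma,G)$ is a triple.
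\end{lemma}
\begin{proof}
Pushing the bivector field $\omega^{-1}$ forward by $d\pi$ gives a $G$-equivariant map $w:X\to K_Y^{-1}$ with $w\circ\sigma=-w$. It does not vanish where $\pi$ is unramified. Near a fixed point write $\pi(u,v)=(y,v)$ with $y=u^2$, and $\omega=h\,du\wedge dv$ with a unit $h=h(y,v)$. Then
\[
w=\frac{2u}{h}\,\partial_y\wedge\partial_v,\qquad w^2=\frac{4y}{h^2}\,(\partial_y\wedge\partial_v)^2 .
\]
Hence $w^2$ descends to an invariant section $f$ with divisor $B$, and $w$ maps $X$ isomorphically onto $X_f$.

Conversely, the same local formula shows that $1/w$ pulls back to a nowhere vanishing holomorphic 2-form on the smooth connected surface $X_f$. This form is preserved by $G$ and negated by $\sigma$. Finally, $H^1(\mathcal O_{X_f})=H^1(\mathcal O_Y)\oplus H^1(K_Y)=0$.
\end{proof}

Thus a triple is determined by $Y$, the subgroup $G<\Aut(Y)$ and the line $\CC f$.

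\begin{remark}\label{criterion}
Invariance is easy to check in two situations.
\begin{enumerate}
\item[(a)] A group which preserves the divisor of $f$ acts on $\CC f$ by a character. So its commutator subgroup fixes $f$.
\item[(b)] Let $Y$ be $\PP_2$ or a smooth surface $\{F=0\}$ in $\PP_3$ or $\PP(1,1,2,3)$. Let $\theta$ be the Euler form $\Omega$ of $\PP_2$ in the first case, and the residue of $\Omega/F$ in the second, with $\Omega$ the Euler form of the ambient space. Sections of $K_Y^{-2}$ are written $f\theta^{-2}$ with a polynomial $f$. A linear substitution $g$ which fixes $F$ multiplies $\theta$ by $\det g$. So $g$ fixes the section if it fixes the polynomials $F$ and $f$ and has determinant $\pm1$.
\end{enumerate}
\end{remark}

\subsection{Invariant classes}
\begin{lemma}\label{rankone}
If $\dim H^2(X,\CC)^G=3$, then $\Pic(Y)^G$ has rank one and $Y$ is a Del Pezzo surface.
\end{lemma}
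\begin{proof}
The space $H^2(Y,\CC)^G$ is the $\sigma$-invariant part of $H^2(X,\CC)^G$. The latter contains $\omega$ and $\bar\omega$, which $\sigma$ negates. So $\Pic(Y)^G\otimes\mathbb Q$ is spanned by an invariant ample class. The nonzero effective invariant divisor $B\sim-2K_Y$ is a positive multiple of this class.
\end{proof}

\subsection{Orbits in the branch curve}
A nontrivial element of $G$ has only finitely many fixed points in $B\cong\Fix_X(\sigma)$. Hence the stabilizer of a point of $B$ acts faithfully on the tangent line of $B$ and is cyclic.

\begin{lemma}\label{divisibility}
The number $q(G)$ divides $2K_Y^2$. More generally, it divides $2K_{Y'}^2$ for every $G$-equivariant birational morphism $\varphi:Y\to Y'$ onto a smooth surface.
\end{lemma}
\begin{proof}
The order of a cyclic subgroup divides the exponent of $G$, so $q(G)$ divides the length of every orbit in $B$. The group acts on the line bundle $L=\varphi^*K_{Y'}^{-1}|_B$, whose degree is $2K_Y\cdot\varphi^*K_{Y'}=2K_{Y'}^2$. Choose finitely many free orbits which together meet all components of $B$, and a meromorphic section of $L$ taking finite, nonzero, $G$-invariant values on them. Its average over $G$ is an invariant meromorphic section which vanishes identically on no component. The divisor of this section is an integral combination of orbits.
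\end{proof}

If $Y$ is a Del Pezzo surface of degree $d$, then $B$ is ample, hence connected, and has genus $d+1$ by adjunction. Let $\gamma$ be the genus of $B/G$, and let $e_1,\dots,e_r$ be the orders of the stabilizers over the branch points of $B\to B/G$. The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\frac{2d}{|G|}=2\gamma-2+\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr).
\end{equation}

\begin{lemma}\label{curve}
Suppose that $Y$ is a Del Pezzo surface of degree $d$ and that $|G|>36$.
\begin{enumerate}
\item[(a)] We have $B/G\cong\PP_1$. The $(d+1)$-dimensional representation $V=H^0(Y,K_Y^{-1})$ of $G$ is faithful, and $V^G=0$.
\item[(b)] If $r\leq3$, and in particular if $|G|>12d$, then every invariant section of $K_Y^{-2}$ is a multiple of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $f$ is invariant, $s\mapsto\mathrm{Res}_B(s/f)$ is an equivariant isomorphism $K_Y^{-1}|_B\cong K_B$.

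(a) The right side of \eqref{RH} is positive. For $\gamma\geq1$ it would be at least $1/2$, giving $|G|\leq4d\leq36$. So $\gamma=0$. As $H^0(K_Y)=H^1(K_Y)=0$, restriction identifies $V$ with $H^0(B,K_B)$. This space has $\gamma=0$ independent invariants, and the automorphism group of a curve of genus at least two acts faithfully on its 1-forms.

(b) An invariant section which is not a multiple of $f$ restricts to a nonzero invariant holomorphic quadratic differential on $B$. Where the quotient map is $y=u^e$ with $e\geq 2$, such a differential has the form $u^{e-2}\psi(u^e)\,du^2=e^{-2}\psi(y)\,dy^2/y$. So it descends to a quadratic differential on $\PP_1$ with at most $r$ poles, all simple. This requires $r\geq4$. In that case the right side of \eqref{RH} is at least $-2+3\cdot\frac12+\frac23=\frac16$, so $|G|\leq12d$.
\end{proof}

\subsection{Conic bundles and the rough classification}
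\begin{lemma}\label{conic}
Let $G_0<G$, and let $Y\to\PP_1$ be a $G_0$-equivariant morphism with general fiber $\PP_1$. Then the kernel $N$ of the action of $G_0$ on the base is trivial, $C_2$ or $C_2^2$, and $|G_0|\leq96$.
\end{lemma}
\begin{proof}
An element $n\in N$ has a fixed point in every general fiber, so it fixes a curve in $Y$ pointwise. Then $n^2$ fixes the preimage of this curve in $X$ pointwise, whence $n^2=1$. Since $N$ acts faithfully on a general fiber, the first claim follows.

The elements of $G_0/N<\PGL_2(\CC)$ have order at most eight, so $|G_0/N|\leq24$ or $G_0/N\cong A_5$. In the second case an element of order five in $G_0$ centralizes $N$. There is no element of order ten, so $N$ is trivial.
\end{proof}

\begin{theorem}\label{rough}
For every triple with $|G|>96$ the quotient $X/\sigma$ is a $G$-minimal Del Pezzo surface, and the fixed points of $\sigma$ form a smooth connected curve of genus at least three.
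\end{theorem}
\begin{proof}
We first exclude $G=C_4^2\rtimes A_4$, the last group of Table \ref{groups}. By the theorem of Manin and Iskovskikh (see \cite[\S3]{DI}) there is an equivariant birational morphism $Y\to Y'$, where $Y'$ is an equivariant conic bundle over $\PP_1$ or a Del Pezzo surface with $\Pic(Y')^G$ of rank one. Lemma \ref{conic} rules out the first case. In the second case $16\mid 2K_{Y'}^2$ by Lemma \ref{divisibility}, so by (D1) the group exchanges the rulings of $Y'=\PP_1\times\PP_1$. This is impossible, because $G$ is generated by its 128 elements of order three.

For all other groups \eqref{lefschetz} and Lemma \ref{rankone} show that $Y$ is Del Pezzo with $\Pic(Y)^G$ of rank one, hence $G$-minimal. So $B$ is connected of genus $d+1$, and Hurwitz's bound $|G|\leq84d$ gives $d\geq2$.
\end{proof}

\section{Mukai's eleven groups}\label{mukai}
This section, which does not depend on Theorem \ref{rough}, proves the classification.

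\begin{theorem}\label{main}
Up to equivalence there are exactly eleven triples in which $G$ is one of Mukai's groups, namely those of Table \ref{surfaces}. In particular, the groups numbered 4--7 occur in no triple.
\end{theorem}

For these groups \eqref{lefschetz} and Lemma \ref{rankone} show that $Y$ is a Del Pezzo surface with $\Pic(Y)^G$ of rank one, and Lemma \ref{curve} applies. By (D1) the degree $d$ is not 7, and $d=8$ requires a subgroup of index two. For each group we determine the pair $(Y,G)$ and exhibit one nonzero invariant section. Except in row 11a, Lemma \ref{curve}(b) then identifies this section with $f$. We begin with two steps shared by several groups.

\subsection*{Degrees six and nine}
The least dimension of a faithful representation of $L_2(7)$, $A_6$, $S_5$, $N_{72}$, $M_9$ is $3,5,4,4,8$, respectively. For the last two groups the lower bound holds because their orbits on the nontrivial characters of $C_3^2$ have length 4 and 8.

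\begin{lemma}\label{plane}
Let $G$ be one of these five groups or $T_{48}$. Then $d\neq6$. If $d=9$, then up to conjugacy either $G=T_{48}<\GL_2(\CC)$, or $G$ is Klein's group, Valentiner's group or the commutator subgroup of the Hessian group.
\end{lemma}
\begin{proof}
By (D2) and (D4) it suffices to see that no quotient of $G$ by an abelian normal subgroup embeds in $D_{12}$, a group which contains $S_3$. The first three groups are not solvable. In $N_{72}$ and $M_9$ a normal 2-subgroup centralizes $C_3^2$ and is therefore trivial, so the order of the quotient is divisible by 8. The proper normal subgroups of $T_{48}$ are $1$, $C_2$, $Q_8$ and $Q_8\rtimes C_3$, so there the quotient has order at least 24.
\end{proof}

\subsection*{Double covers of the quadric}
We write $p_k=\sum x_i^k$.

\begin{example}\label{quadrics}
\emph{Row 3c.} The group $S_5$ acts by permutations on the smooth quadric $\{p_1=p_2=0\}\subset\PP_4$, and $p_4$ is an invariant section by Remark \ref{criterion}(b). At a singular point of its divisor the vectors $(1)_i$, $(x_i)_i$, $(x_i^3)_i$ would be dependent, so the $x_i$ would take at most three values. By Newton's identities the $x_i$ are the roots of a polynomial $T^5+aT^2+b\neq T^5$. But such a polynomial has at least four distinct roots. This is clear if $ab=0$. Otherwise the derivative has simple roots, and a double root is determined by $T^3=-2a/5$ and $T^2=-5b/(3a)$. So the divisor is smooth, and Lemma \ref{section} gives a triple.

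\emph{Row 8.} The signed permutations of four coordinates, modulo $\pm1$, form a group $G$ of order 192 acting on $\{p_2=0\}\subset\PP_3$. Again $p_4$ is an invariant section. At a singular point of its divisor we would have $x_i^3=\lambda x_i$ for all $i$. Then all nonzero $x_i$ have the same square, contrary to $p_2=0$. So we obtain a triple. The group $G$ has trivial center and contains elements of order six, such as the product of $(1\,2\,3)$ and $x_4\mapsto-x_4$. Of the three groups of order 192 in Table \ref{groups}, $T_{192}$ has nontrivial center and $C_4^2\rtimes A_4$ has no element of order six. Hence $G\cong H_{192}$.
\end{example}

\begin{proposition}\label{quadric}
A triple with $Y\cong\PP_1\times\PP_1$ and $|G|>96$ is equivalent to 3c or to 8.
\end{proposition}
\begin{proof}
We use Goursat's lemma, as in \cite[\S4]{DI}. Put $P=\PGL_2(\CC)$ and $G_0=G\cap(P\times P)$. By Lemma \ref{conic} some element of $G$ exchanges the factors. So the two projections of $G_0$ have isomorphic kernels and, in suitable coordinates, the same image $H$. Each kernel is mapped by the other projection isomorphically onto a normal subgroup $N$ of $H$. This subgroup is trivial, $C_2$ or $C_2^2$, and $|N||H|=|G_0|>48$.

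The elements of $H$ have order at most eight. If $|H|\leq16$, the inequality forces $N=C_2^2$ and $H=D_{16}$, but $D_{16}$ has no such normal subgroup. Hence $(H,N)$ is $(S_4,C_2^2)$ or $(A_5,1)$, and
\[
G_0=\{(x,y)\in H\times H:\ \alpha(xN)=yN\}
\]
for an automorphism $\alpha$ of $H/N\in\{S_3,A_5\}$. Conjugation by $1\times H$ changes $\alpha$ by an arbitrary inner automorphism.

We claim that $G_0$ determines $G$. Let $(a,b)\in P\times P$ normalize $G_0$. Then $a,b\in H$, since $H$ is its own normalizer in $P$. Multiplying by an element of $G_0$ we may assume $a=1$. Then $bN$ is central in $H/N$, so $b\in N$ and $(1,b)\in G_0$. Thus the normalizer of $G_0$ in $\Aut(Y)$ has order at most $2|G_0|$, and it equals $G$.

Now $\mathrm{Out}(S_3)$ is trivial and $\mathrm{Out}(A_5)$ has order two. For $H=A_5$ and $\alpha=\mathrm{id}$ the normalizer is $A_5\times C_2$, which contains an element of order ten and is excluded. So at most two conjugacy classes of groups $G$ remain, of orders 120 and 192. They are those of Example \ref{quadrics}. Since $|G|>96=12d$, the section $f$ is a multiple of $p_4$.
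\end{proof}

\begin{remark}\label{gap}
In \cite{Fr} the quadric is excluded, both for $S_5$ and for $H_{192}$, by listing the monomials fixed by an automorphism $(z,w)\mapsto(\xi z,\xi^aw)$ of order five or three. However, the invariant object is $f(z,w)(dz\wedge dw)^{-2}$. The polynomial $f$ itself is multiplied by $\xi^{2+2a}$, so those lists contain the wrong monomials in general.
\end{remark}

\subsection{The group \texorpdfstring{$L_2(7)$}{L2(7)}}
The group is simple, so (D1) and (D2) leave $d=9$ or $d\leq3$. Its nontrivial irreducible representations have dimensions $3,3,6,7,8$. By Lemma \ref{curve}(a), $d\leq3$ therefore means $d=2$. In both cases $G$ acts faithfully on a plane, namely on $Y$ or on its anticanonical image. By (D4) we may assume that it acts as Klein's group, which preserves the smooth quartic
\[
F=x_1^3x_2+x_2^3x_3+x_3^3x_1=0 .
\]
Since $G$ is perfect and $|G|>12d$, Remark \ref{criterion}(a) and Lemma \ref{curve}(b) show that $B$ is the only invariant curve in $|-2K_Y|$.

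If $d=9$, then $B$ is the Hessian of $F$. After exchanging $x_2$ and $x_3$ this is row 1b.

Let $d=2$. Orbits in $\{F=0\}$ have cyclic stabilizers and hence at least 24 points. Another invariant quartic would meet this curve in at most 16 points, so there is none. Thus $Y=\{u^2+F=0\}$. The automorphisms of $Y$ lying over Klein's group form $G\times C_2$, and $G$ is determined as the commutator subgroup of this group. The curve $\{u=0\}\in|-2K_Y|$ is invariant, so it is $B$. Setting $u=x_4^2$ gives row 1a.

\subsection{The group \texorpdfstring{$A_6$}{A6}}
As above $d=9$ or $d\leq3$, and Lemma \ref{curve}(a) excludes $d\leq3$. So $G$ is Valentiner's group. In suitable coordinates it preserves the sextic of row 2, found by Wiman (see \cite{Cr}). Since $G$ is perfect and $|G|>12d$, this sextic is $B$.

\subsection{The group \texorpdfstring{$S_5$}{S5}}
Lemma \ref{curve}(a) gives $d\geq3$, and (D2) and Lemma \ref{plane} exclude $d=4,6,9$. So $d\in\{3,5,8\}$ and $|G|>12d$. For $d=8$, Proposition \ref{quadric} gives row 3c.

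Let $d=3$. Up to the sign character $V$ is the standard representation, so $G$ acts on $\PP_3=\{p_1=0\}\subset\PP_4$ by permutations. The equation of $Y$ is $A_5$-invariant, and $A_5$-invariant polynomials of degree less than ten are symmetric. Hence $Y=\{p_1=p_3=0\}$. The section $p_2$ is invariant by Remark \ref{criterion}(b), and we obtain row 3a.

Let $d=5$. Then $Y$ is the blow-up of $\PP_2$ in the three coordinate points and $[1:1:1]$. The group $G=\Aut(Y)$ is generated by the group $S_4$ of collineations permuting these points and by the quadratic transformation $x_i\mapsto1/x_i$. Regard $\PP_2$ as the projectivization of $\CC^4/\CC(1,1,1,1)$, with representatives normalized by $x_4=0$. Then $S_4$ permutes the four coordinates. Summing over all orderings $(a,b,c,e)$ of $\{1,2,3,4\}$ and expanding gives
\[
W:=-\tfrac14\sum\bigl((x_a-x_b)(x_b-x_c)(x_c-x_e)\bigr)^2=2m_{411}-2m_{420}+2m_{330}+m_{321}-6m_{222}.
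\]
The cubics on the left cut out the twelve pentagons of lines on $Y$; compare \cite{DFL} and \cite[Proposition 2.3]{BC}. They vanish at the four points, so $W\Omega^{-2}$ is a section of $K_Y^{-2}$. The left side shows that it is $S_4$-invariant. The quadratic transformation preserves $\Omega/(x_1x_2x_3)$, so it acts on such sections by replacing each exponent vector $(i,j,k)$ by $(4-i,4-j,4-k)$. This fixes the right side. Hence $f$ is a multiple of $W$, which is row 3b.

\subsection{The groups \texorpdfstring{$M_{20}$, $F_{384}$, $A_{4,4}$, $T_{192}$ and $H_{192}$}{M20, F384, A44, T192 and H192}}
Here $q(G)$ is 16 or 24. It divides $2d\leq18$ by Lemma \ref{divisibility}, so $d=8$. By Proposition \ref{quadric} the group is $H_{192}$ and the triple is row 8.

\subsection{The group \texorpdfstring{$N_{72}$}{N72}}
Lemma \ref{divisibility} gives $3\mid d$, so $d=3$ by Lemma \ref{plane}. The group $D_8$ acts irreducibly on $A=C_3^2$ and contains the inversion. Hence the faithful representation $V$ has a basis $x_1,\dots,x_4$ on which $A$ acts by characters $\chi_1,\chi_1^{-1},\chi_2,\chi_2^{-1}$, with $\chi_1$ and $\chi_2$ independent. Since $A$ lies in the commutator subgroup of $G$, it fixes the equation of $Y$. The only $A$-invariant cubic monomials are the $x_i^3$. As $Y$ is smooth, we may rescale so that $Y=\{p_3=0\}$.

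The group $G$ permutes the four eigenlines of $A$ and preserves the partition $\{1,2\},\{3,4\}$. The monomial automorphisms of $Y$ preserving this partition form a group $C_3^3\rtimes D_8$, in which $A$ is normal. So $G$ is generated by $A$ and a Sylow 2-subgroup of this group. After conjugation the Sylow subgroup consists of permutation matrices. Now $x_1x_2+x_3x_4$ is an invariant section by Remark \ref{criterion}(b), and $|G|>12d$. This is row 9.

\subsection{The group \texorpdfstring{$M_9$}{M9}}
The group maps onto $Q_8/\{\pm1\}=C_2^2$, and only elements of order four have nontrivial image. The corresponding cover of $B/G=\PP_1$ is not cyclic, so it has at least three branch points. Hence at least three of the $e_i$ equal 4, and \eqref{RH} gives
\[
2d\geq72\bigl(-2+3\cdot\tfrac34\bigr)=18 .
\]
Equality must hold, so $d=9$ and $r=3$. By Lemma \ref{plane}, $G$ is the commutator subgroup of the Hessian group. The Hessian group preserves the sextic of row 10, found by Maschke (see \cite{AD}). By Remark \ref{criterion}(a) and Lemma \ref{curve}(b) this sextic is $B$.

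\subsection{The group \texorpdfstring{$T_{48}$}{T48}}
Let $z$ be the central involution. All elements of order four lie in $Q_8$ and have square $z$.

\begin{lemma}
The degree $d$ is 1 or 9.
\end{lemma}
\begin{proof}
The involution $z$ has eight fixed points in $X$. Stabilizers in $B$ are cyclic of order at most eight, so orbits in $B$ have at least six points. Hence $\Fix_B(z)$ is empty or a single orbit of length 6 or 8. In the last case every fixed point of $z$ in $X$ would have stabilizer $C_6$, and an element of order four would have no fixed point. So $\Fix_B(z)$ is empty or consists of six points with stabilizer $C_8$.

The group $Q_8$ has stabilizers of order four at these points and acts freely on the rest of $B$. If $\gamma'$ is the genus of $B/Q_8$, then $2d$ equals $16(\gamma'-1)$ or $16(\gamma'-1)+18$. Thus $d\in\{1,8,9\}$. For $d=8$ the group $Q_8$, which lies in the commutator subgroup, would preserve both rulings. It does not embed in $\PGL_2(\CC)$, so $z$ would act trivially on both factors, which is absurd.
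\end{proof}

In both cases $G$ is a subgroup of $\GL_2(\CC)$ which acts on $x_1,x_2$ and fixes the other coordinates. For $d=9$ this is Lemma \ref{plane}. For $d=1$, a substitution preserving the normal form in (D3) multiplies $x_3$ and $x_4$ by $\lambda^2$ and $\lambda^3$ for a unique $\lambda$, and we rescale so that $\lambda=1$.

The image of $G$ in $\PGL_2(\CC)$ is the octahedral group $G/\langle z\rangle$. It has one orbit of length six in $\PP_1$ and no shorter orbit. So there are no nonzero semi-invariant binary forms of degree $1,\dots,5$, and in suitable coordinates those of degree six are the multiples of
\[
t=x_1x_2(x_1^4-x_2^4).
\]
For $d=1$ we apply this to $a_4$ and $a_6$. For $d=9$ we apply it to the coefficients of $f$ as a polynomial in $x_3$. Since $Y$ and $B$ are smooth, after rescaling we obtain
\[
Y=\{x_4^2+x_3^3+t=0\}\quad(d=1),\qquad\qquad f=t+x_3^6\quad(d=9).
\]
In both cases $G$ lies in $\Gamma=\{g\in\GL_2(\CC):t\circ g=t\}$. The group $\Gamma$ contains six scalars and maps into the octahedral group, so $|\Gamma|\leq144$. It contains $G\times C_3$, so equality holds. The list of normal subgroups of $T_{48}$ shows that $G$ is generated by its involutions. Hence $G$ is uniquely determined, as the subgroup generated by the involutions of $\Gamma$, and its elements have determinant $\pm1$.

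Such a subgroup $T_{48}<\Gamma$ does exist: it is the reflection group no.~12 of \cite{ST}, which has an invariant of degree six. By Remark \ref{criterion}(b) the sections $t+x_3^6$ for $d=9$ and $x_3$ for $d=1$ are invariant. The first case is row 11a. In the second $|G|>12d$, so $f$ is a multiple of $x_3$, and we obtain row 11b.

\subsection*{Conclusion}
Every triple with a Mukai group is thus equivalent to one in Table \ref{surfaces}. Conversely, for each row we have given a group of automorphisms of $Y$ and an invariant section. By Lemma \ref{section} the row defines a triple as soon as the branch curve is smooth. Smoothness was checked for 3c and 8 in Example \ref{quadrics} and is evident for 11b. Rows 1a, 3a, 9, 10 and 11a are among the smooth examples in \cite[(0.4)]{Mu}. The sextics of 1b and 2 are the classical smooth curves of Klein and Wiman. For 3b, the substitution $(x_1,x_2,x_3)=(b+c,a+c,a+b)$ turns $-W$ into
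\[
a^6+b^6+c^6+(a^2+b^2+c^2)(a^4+b^4+c^4)-12a^2b^2c^2 .
\]
This is Wiman's sextic of genus six, whose only singularities are nodes at the four blown-up points (see \cite{DFL}). Finally, the rows are pairwise inequivalent, since no two have the same $G$ and $d$. This proves Theorem \ref{main}.\qed

\end{document}
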